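\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
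\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Dcoh}{D^b_{\mathrm{coh}}}
\newcommand{\RG}{R\Gamma}
\setlist[enumerate]{label=$(\roman*)$}

\begin{document}
\title{Openness of lim-perfectoid injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian ring such that $R/pR$ is $F$-finite. We prove that the lim-perfectoid injective locus of $R$ is open in $\Spec(R/pR)$. In particular, the perfectoid pure locus is open when $R$ is locally a complete intersection. We deduce this from a Hartshorne--Speiser--Lyubeznik theorem in mixed characteristic: a single coherent complex detects, at all primes containing $p$, which local cohomology classes of $R$ vanish in the perfectoidization. No perturbation by small powers of $p$ is needed, and $R$ need not be of finite type over a discrete valuation ring.
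\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a prime number $p$. One of the first things to ask of a class of singularities is that it be open, so that what holds at the generic point of a subvariety also holds at its general closed point. Du Bois singularities are open because they are defined by a map of coherent complexes. Their counterpart in characteristic $p$ is $F$-injectivity. Its openness is known for $F$-finite rings \cite[Prop.\ 4.3]{Sch09}, and Datta and Murayama proved it for rings essentially of finite type over an excellent local ring \cite[Thm.\ B]{DM24}.

This paper concerns the same question in mixed characteristic. There, Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron, and Witaszek \cite{BMP24} introduced four classes of singularities:
\[
\begin{tikzcd}
\text{perfectoid pure} \rar[Rightarrow]\dar[Rightarrow] & \text{perfectoid injective}\dar[Rightarrow]\\
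\text{lim-perfectoid pure} \rar[Rightarrow] & \text{lim-perfectoid injective}\mathrlap{.}
\end{tikzcd}
\]
For $\FF_p$-algebras, the left column is $F$-purity and the right column is $F$-injectivity. The theory has since been extended to pairs \cite{CFM26} and to global settings \cite{IY26}. A local ring $(R,\fm)$ is \textsl{lim-perfectoid injective} if $H^i_\fm(R)\to H^i_\fm(R_\perfd)$ is injective for all $i$, where $R_\perfd$ is the absolute perfectoidization. In characteristic $p$ we have $R_\perfd=\colim_e F^e_*R$, and injectivity for $e=1$ gives injectivity for all $e$. In mixed characteristic there is no endomorphism of $R$ to iterate, and the definition is a priori an infinite intersection of open conditions.

The closest earlier result we know is in \cite{BMP25}. For normal $\QQ$-Gorenstein domains of finite type over a discrete valuation ring, it shows that the locus of $p$-almost splinters is open. The argument uses the $p$-adic Riemann--Hilbert functor, and it needs the perturbation by $p^\epsilon$ that is built into that notion. We have not found openness of any of the four classes above in the literature in mixed characteristic, even for hypersurfaces.

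\medskip
Our main theorem says that, as far as kernels on local cohomology are concerned, $R_\perfd$ can be replaced by a coherent complex.

\begin{thmA}
Let $R$ be a $p$-adically complete Noetherian ring such that $R/pR$ is $F$-finite. Every morphism $M\to R_\perfd$ with $M\in\Dcoh(R)$ factors as $M\to C\to R_\perfd$, where $C\in\Dcoh(R)$ and
\[
\ker\bigl(H^i_\fp(M)\to H^i_\fp(C)\bigr)=\ker\bigl(H^i_\fp(M)\to H^i_\fp(R_\perfd)\bigr)
\]
for every integer $i$ and every prime ideal $\fp$ containing $p$.
\end{thmA}

\noindent When $pR=0$, this is the theorem of Hartshorne--Speiser \cite{HS77} and Lyubeznik \cite{Lyu97} for the modules $H^i_\fp(R)$, in the uniform form due to Gabber \cite[Lem.\ 13.1]{Gab04}. Taking $M=R$ settles the openness problem for lim-perfectoid injectivity.

\begin{thmB}
Let $R$ be a Noetherian ring such that $R/pR$ is $F$-finite. Then
\[
\{\fp\in\Spec(R/pR)\mid R_\fp\ \text{is lim-perfectoid injective}\}
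\]
is open in $\Spec(R/pR)$. The same holds for lim-perfectoid purity if $R$ is Gorenstein, and for perfectoid purity if $R$ is locally a complete intersection.
\end{thmB}

\noindent The hypothesis holds for rings essentially of finite type over $\ZZ$, or over a Noetherian complete local ring with $F$-finite residue field of characteristic $p$. It cannot simply be dropped (Example \ref{ex:notopen}).

\medskip
The proof uses a factorization resembling that of Datta and Murayama \cite[\S4]{DM24}, who factor Frobenius through the relative Frobenius and study the two factors separately on local cohomology. For a perfectoid algebra $B$ over $O=\ZZ_p[p^{1/p^\infty}]$, the factorization reads
\begin{equation}\label{eq:factor}
B/p\longrightarrow B/p\otimes_{O/p}F_*(O/p)=B/p^{1/p}\overset{\sim}{\longrightarrow}F_*(B/p).
\end{equation}
Here the relative Frobenius is an isomorphism, while the base change map forgets everything of valuation at least $1/p$. We use \eqref{eq:factor} to write $R_\perfd$ as the colimit of a tower whose successive layers are Frobenius twists of one another. A reduction to modules of finite length then shows that the kernels stabilize along the tower. This reduction needs a finiteness theorem for the complexes $\cK^{>a}(R)$, the part of $R_\perfd$ of valuation greater than $a$ (see \S\ref{ss:filtration}).

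\begin{thmC}
Let $R$ be as in Theorem A. For all $a<a'$, the map $\cK^{>a'}(R)\to\cK^{>a}(R)$ factors through an object of $\Dcoh(R)$.
\end{thmC}

\noindent For schemes of finite type over a perfectoid valuation ring, the corresponding statement is the almost coherence of $R\nu_*\cO^+$, which goes back to Faltings \cite{Fal88} and Scholze \cite{Scho13}; see \cite{Zav21} and the work of Bhatt--Lurie recalled in \cite[\S3]{Bha20}. Theorem C differs in that it gives finiteness over $R$ itself and has no finite type hypothesis. For the first point we use estimates going back to Tate \cite{Tat67}, and for the second a retraction in the style of Elkik \cite{Elk73}. The idea of using Frobenius to turn almost statements into exact ones is taken from Bhatt \cite{Bha20}.

\subsection*{Notation}
Rings are commutative, and $\widehat P$ is the $p$-adic completion of $P$. For a complex $L$ of $R$-modules, $H^i_\fp(L)$ means $H^i_{\fp R_\fp}(L_\fp)$. We write $\Dcoh$ for the derived category of complexes with bounded, finitely generated cohomology, and $F_*$ for restriction of scalars along Frobenius. Valuations are normalized by $v(p)=1$, and the indices $a,b,c,\delta$ lie in $\ZZ[1/p]$. We set $W_j=\ZZ_p[\mu_{p^j}]$ and $K_j=W_j[1/p]$ for $1\le j\le\infty$, and $\fw^a=\{x\in K_\infty\mid v(x)>a\}$.

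\section{Definitions and preliminaries}
We recall the singularities in question, and then set up the filtration and the finiteness conditions used in the proofs.

\subsection{Lim-perfectoid injective rings}
The \textsl{perfectoidization} of a ring $P$ is $P_\perfd=\RG_{\mathrm{arc}}(\operatorname{Spf}\widehat P,\cO)$; see \cite[\S8]{BS22} and \cite{BMP24}. It has the following explicit model. Adjoin compatible $p$-power roots of all elements to $P$. This is a faithfully flat extension, and the terms of its \v{C}ech nerve become quotients of perfectoid rings after completion. The $k$-th term therefore has a universal perfectoid algebra $B^k$ \cite[Cor.\ 7.3]{BS22}. The complex $B^\bullet$ computes $P_\perfd$ by \cite[Prop.\ 8.10 and Cor.\ 8.11]{BS22}.

\begin{definition}[{\cite[\S4]{BMP24}}]
Let $(R,\fm)$ be a Noetherian local ring with $p\in\fm$. It is \textsl{lim-perfectoid injective} if $H^i_\fm(R)\to H^i_\fm(R_\perfd)$ is injective for all $i$, and \textsl{lim-perfectoid pure} if $R\to R_\perfd$ is pure in $D(R)$. It is \textsl{perfectoid injective}, resp.\ \textsl{perfectoid pure}, if the same holds with some perfectoid $R$-algebra in place of $R_\perfd$.
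\end{definition}

The next result is used only for the last sentence of Theorem B.

\begin{theorem}[{\cite[\S4]{BMP24}}]\label{thm:lci}
A Gorenstein local ring is lim-perfectoid injective if and only if it is lim-perfectoid pure. A local complete intersection is lim-perfectoid pure if and only if it is perfectoid pure.
\end{theorem}

\subsection{Framed rings}
A \textsl{framed ring} is a $p$-adically complete, $p$-torsion-free Noetherian ring $A$ together with units $z_1,\ldots,z_s$ whose images form a $p$-basis of $A/p$.

The ring $A/p^n$ is then formally \'etale over $(\ZZ/p^n)[z^{\pm1}]$ for every $n$. Hence $A$ has derivations $\partial_1,\ldots,\partial_s$ dual to the $z_j$, and every derivation $D$ from $A$ to a $p$-adically complete module equals $\sum_jD(z_j)\partial_j$. Put
\[
A_j=A\otimes_{\ZZ_p[z]}W_j[z^{1/p^j}],\qquad A_\infty=\bigcup_jA_j.
\]
Since $A_\infty/p=(A/p)_\perf\otimes_{\FF_p}W_\infty/p$, the ring $\widehat{A}_\infty$ is perfectoid. After inverting $p$, the extension $A\to A_\infty$ is a torsor under
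\[
G=\Delta\rtimes\Gamma,\qquad \Delta=\ZZ_p(1)^s,\qquad\Gamma=\operatorname{Gal}(K_\infty/\QQ_p).
\]

\begin{lemma}\label{lem:presentation}
Let $R$ be as in Theorem A. Then $R$ is a quotient of a $p$-adically complete, $p$-torsion-free Noetherian ring $Q$ such that $Q/p$ has a finite $p$-basis. Any such $Q$, in particular any framed ring, is regular, quasi-excellent, and of finite dimension. If $X$ is of finite type over $Q$, then $V(p)\subseteq X$ is covered by affine opens $\Spec(P)$ of $X$ such that $\widehat P$ is a quotient of a framed ring.
\end{lemma}
\begin{proof}
The construction in \cite[Rem.\ 13.6]{Gab04} writes $R/p$ as a quotient of a regular ring $\overline Q$ with a finite $p$-basis $z$. The cotangent complex of $\overline Q$ over $\FF_p$ is a free module in degree zero. So $\overline Q$ has a flat $p$-adically complete lift $Q$, and $Q\to R/p$ lifts to a map $Q\to R$, which is surjective by completeness.

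The ring $Q/p$ is regular, excellent, and of finite dimension by Kunz's theorems \cite{Kun69,Kun76}. Thus $Q$ is regular of finite dimension, and it is quasi-excellent by Gabber's theorem \cite{KS21}. Finally, locally on $X$, one of $x$ and $1+x$ is a unit for each function $x$. We may therefore assume that the $z_j$ are units in $P$, and that $P$ is generated over $Q$ by units $w_k$ and their inverses. Then $\widehat P$ is a quotient of the completion of $Q[z^{-1}][w^{\pm1}]$.
\end{proof}

\subsection{The valuation filtration and the relative Frobenius}\label{ss:filtration}
Let $B$ be a perfectoid ring. Some unit multiple $\varpi$ of $p$ has compatible $p$-power roots in $B$ \cite[Lem.\ 3.9]{BMS18}. Writing $\|\cdot\|$ for the spectral norm, we set
\[
B^{>a}=\{f\in B[1/p]\mid\|f\|<|p|^a\}=\bigcup_{a'>a}\varpi^{a'}\cdot\im\bigl(B\to B[1/p]\bigr),\qquad B^{(a,b]}=B^{>a}/B^{>b}.
\]
The ideal $\sqrt{pB}$ has no $p$-torsion and maps isomorphically onto $B^{>0}$. For $a\ge0$ we may therefore view $B^{>a}$ as an ideal of $B$. For $a<0$ there is a natural map $B\to B^{>a}$. If $b-a\le1$, then $B^{(a,b]}$ is a $B/p$-module. We use \eqref{eq:factor} in the following form.

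\begin{lemma}\label{lem:relfrob}
The $p$-th power map induces $B/p$-linear isomorphisms
\begin{align*}
B^{(a/p,\,b/p]}&\overset{\sim}{\longrightarrow}F_*B^{(a,b]}&&\text{if }0<b-a\le1,\\
B/B^{>b/p}&\overset{\sim}{\longrightarrow}F_*(B/B^{>b})&&\text{if }0\le b<1.
\end{align*}
\end{lemma}
\begin{proof}
For $f,g\in B^{>a/p}$ we have $(f+g)^p-f^p-g^p\in pB^{>a}\subseteq B^{>b}$, so the first map is additive. The second is a ring homomorphism. Both are surjective because Frobenius is surjective on $B/p$. Both are injective because $\|f^p\|=\|f\|^p$ and $B^{>0}$ is a radical ideal.
\end{proof}

For a quasi-compact separated scheme $X$, let $\cK^{>a}(X)$ and $\cK^{(a,b]}(X)$ be the arc cohomology of the $p$-adic completion of $X$ with coefficients in $B\mapsto B^{>a}$ and $B\mapsto B^{(a,b]}$. By a \textsl{$V$-point} we mean a point with values in a $p$-adically complete rank one valuation ring $V$ whose fraction field is algebraically closed of characteristic zero. We collect some standard consequences of arc descent.

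\begin{lemma}\label{lem:descent}
Let $P$ be a ring, and let $B^\bullet$ be as above.
\begin{enumerate}
\item The complexes $B^{\bullet,>a}$ and $B^{\bullet,(a,b]}$ compute $\cK^{>a}(P)$ and $\cK^{(a,b]}(P)$. They are derived $p$-complete, and $B^\bullet/B^{\bullet,>0}$ is a resolution of $(P/p)_\perf$.
\item The complexes $\cK^{(a,b]}(P)$ and $P_\perfd\otimes^L\ZZ/p$ commute with localization in $P$.
\item A morphism that is bijective on $V$-points for all $V$ induces isomorphisms on $\cK^{>a}$.
\item If $Y\to X$ is proper and an isomorphism outside a closed subscheme $X_0$ with preimage $Y_0$, then $\cK^{>a}(X)\to\cK^{>a}(Y)\oplus\cK^{>a}(X_0)\to\cK^{>a}(Y_0)$ is an exact triangle.
\item Let $P$ be an algebra over a framed ring $A$. Let $P\otimes_AA_\infty\to B$ be a $G$-equivariant map to a perfectoid ring with continuous $G$-action, bijective on $V$-points for all $V$. Then $\cK^{(a,b]}(P)=\RG(G,B^{(a,b]})$.
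\item If $\widehat P$ is a quotient of a framed ring, then $\cK^{(a,b]}(P)$ has cohomology only in degrees $0,\ldots,s+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ By \cite[Prop.\ 8.10]{BS22}, applied to $B$ and to $B/\sqrt{pB}$, the sheaves $\cO$ and $\cO/\cO^{>0}$ have no higher cohomology on perfectoid rings. The same then holds for $\cO^{>0}$, and for $\cO^{>a}=\varpi^a\cO^{>0}$. The module $B^{>0}$ is the kernel of a map of derived $p$-complete modules, and so is derived $p$-complete. The complex $B^\bullet/B^{\bullet,>0}$ is the perfection of the \v{C}ech complex of a faithfully flat extension of $P/p$.

$(ii)$ The completed localizations of the $B^k$ are perfectoid \cite[Cor.\ 2.1.6]{CS24}, and they compute the cohomology of the localized ring.

$(iii)$ If $X'\to X$ is surjective on $V$-points, then $X'\sqcup X_{p=0}\to X$ is an arc cover after completion. Since $\cK^{>a}$ vanishes on $\FF_p$-schemes, it satisfies descent along $X'\to X$. For a bijection on $V$-points, both the map and its diagonal are covers of this kind, so the map is an isomorphism of the associated sheaves.

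$(iv)$ This holds for the cohomology of any arc sheaf; see \cite{BM21} and \cite[\S8]{BS22}.

$(v)$ The \v{C}ech nerve of $P\to P\otimes_AA_\infty$ maps to the perfectoid rings of continuous functions $G^k\to B$, bijectively on $V$-points. Now apply $(i)$ and $(iii)$.

$(vi)$ Apply $(v)$ to the perfectoidization $B$ of $\widehat P\otimes_AA_\infty$, which is a quotient of $\widehat A_\infty$ \cite[Thm.\ 7.4]{BS22}. Write $\Gamma=\mu\times\ZZ_p$ with $\mu$ finite. It is enough to see that $N=H^i(\Delta,B^{(a,b]})$ has no higher $\mu$-cohomology. Let $\fw'$ be the maximal ideal of $W_\infty^\mu$. Then $N=\fw'\otimes_{W_\infty^\mu} N$, so $H^j(\mu,N)=\fw'\otimes H^j(\mu,N)$. For $j>0$ this is zero, because $\fw'$ is contained in the trace of $W_\infty$ \cite[\S3.2]{Tat67} and hence kills $H^j(\mu,N)$.
\end{proof}

\subsection{Almost finite systems}
Let $\Lambda$ be a Noetherian ring. A \textsl{system} is a family $(H^a)_a$ of $\Lambda$-modules, or of complexes, with compatible transition maps $H^{a'}\to H^a$ for $a'\ge a$.

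\begin{definition}
A system of modules is \textsl{almost finite} if the transition map has finitely generated image whenever $a'>a$. We use the same term for quasi-coherent sheaves on a Noetherian scheme. A morphism in $D^b(\Lambda)$ is \textsl{compact} if it factors through an object of $\Dcoh(\Lambda)$, or equivalently, if it is zero in the Verdier quotient $D^b(\Lambda)/\Dcoh(\Lambda)$.
\end{definition}

\begin{lemma}\label{lem:af}
\leavevmode
\begin{enumerate}
\item Almost finite systems are closed under subobjects, quotients, and extensions. Hence almost finiteness passes through long exact sequences and first quadrant spectral sequences.
\item Let $(L^a)$ be a system of complexes with cohomology in a fixed finite range of degrees. If every $(H^i(L^a))$ is almost finite, then $L^{a'}\to L^a$ is compact for $a'>a$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Subobjects and quotients are clear. Suppose $0\to H_1\to H\to H_2\to0$ is exact with $H_1,H_2$ almost finite, and let $a<b<a'$. The image of $H^{a'}$ in $H^b$ lies in the sum of $H_1^b$ and a finitely generated module. This sum has finitely generated image in $H^a$.

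$(ii)$ We induct on the length of the range. Let $m$ be the top degree, and choose $a<b<a'$. In the Verdier quotient, $H^m(L^{a'})\to H^m(L^b)$ is zero, so $L^{a'}\to L^b$ factors through $\tau^{<m}L^b$ there. The map $\tau^{<m}L^b\to\tau^{<m}L^a$ is zero in the quotient by induction.
\end{proof}

\section{Finiteness of perfectoid cohomology}\label{s:finite}
In this section we prove Theorem C. We treat the cyclotomic tower in \S\ref{ss:cyc} and rational subsets of framed rings in \S\ref{ss:tube}. In \S\ref{ss:retract} we show that a ring with regular generic fiber is a retract of such a subset. The general case then follows by resolving the generic fiber.

\subsection{The cyclotomic tower}\label{ss:cyc}
The following is a version of Tate's estimates; compare \cite[\S3]{Tat67} and \cite{CC98}. We write $\Gamma_l=\operatorname{Gal}(K_\infty/K_l)$.

\begin{lemma}\label{lem:tate}
Let $l\ge2$, let $\Lambda$ be a Noetherian $W_l/p$-algebra, and let $E$ be a finitely generated $\Lambda$-module with trivial $\Gamma_l$-action. Then $(H^i(\Gamma_l,E\otimes_{W_l}\fw^a))_a$ is almost finite over $\Lambda$ for every $i$.
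\end{lemma}
\begin{proof}
Let $\gamma$ be the generator of $\Gamma_l$ that raises roots of unity to the power $1+p^l$. For a $\gamma$-stable $W_l$-module $N$, let $[N]$ be the two-term complex $\gamma-1\colon N\to N$. The groups in question are the cohomology of $E\otimes_{W_l}[\fw^a]$. Given $a<a'$, choose $x,x'\in K_\infty$ with $a<v(x)<v(x')\le a'$. It suffices to show that $[x'W_\infty]\to[xW_\infty]$ is homotopic to a map that factors through a complex of finitely generated $W_l$-modules.

Choose $n\ge l$ such that $x,x'\in K_n$ and $v(\zeta_{p^{k-l}}-1)\le v(x'/x)$ for all $k>n$. We have a $\gamma$-stable decomposition
\[
W_\infty=W_n\oplus\bigoplus_{k>n}\ \bigoplus_{0<i<p}W_{k-1}\zeta_{p^k}^i.
\]
Fix $k$ and $i$. Put $\zeta=\zeta^i_{p^k}$, $\pi=\zeta_{p^{k-1}}-1$, and $\xi=\gamma(\zeta)/\zeta$. Then $\xi$ is a primitive $p^{k-l}$-th root of unity, so $v(\xi-1)=p^{l-1}v(\pi)$. Since $v(\gamma\pi-\pi)\ge p^lv(\pi)$, every $f\in K_{k-1}$ satisfies $v(\gamma f-f)\ge v(f)+(p^l-1)v(\pi)$. Now $p^l-1>p^{l-1}$, and
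\[
(\gamma-1)(f\zeta)=\bigl((\xi-1)\gamma f+(\gamma f-f)\bigr)\zeta.
\]
So $\gamma-1$ raises valuations on $K_{k-1}\zeta$ by exactly $v(\xi-1)$. It is therefore bijective on this finite-dimensional $K_l$-vector space, and its inverse maps $x'W_{k-1}\zeta$ into $xW_{k-1}\zeta$. These inverses give a null homotopy on all summands other than $W_n$.
\end{proof}

\subsection{Rational subsets of framed rings}\label{ss:tube}
The geometric part of the next proof follows \cite[Lems.\ 4.5 and 5.5]{Scho13}.

\begin{proposition}\label{prop:tube}
Let $A$ be a framed ring, let $f_1,\ldots,f_r\in A$, let $m\ge 0$ be an integer, and set $A'=A[f_1/p^m,\ldots,f_r/p^m]\subseteq A[1/p]$. Then $(H^i(\cK^{(a,a+1]}(A')))_a$ is almost finite over $A'$ for every $i$.
\end{proposition}
\begin{proof}
Let $(T,T^+)$ be the Huber pair of the rational subset $\{|f_1|,\ldots,|f_r|\le|p^m|\}$ of $\operatorname{Spa}(\widehat A_\infty[1/p],\widehat A_\infty)$. It is perfectoid \cite[Thm.\ 6.3]{Scho12}, and Lemma \ref{lem:descent}$(v)$ gives
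\[
\cK^{(a,a+1]}(A')=\RG(G,T^{(a,a+1]}).
\]
Let $A'_j$ be the integral closure of $A'$ in $A_j[1/p]$. It is finite over $A'$ by quasi-excellence. Put $M_j=A'_j\otimes_{A_j}A_\infty$. This is a $G$-stable subring of $A_\infty[1/p]$, and $\widehat M_j\subseteq T^+$ is a ring of definition of $T$.

\smallskip\noindent\textit{Step 1. For every $\delta>0$, there is a $j$ with $T^{>\delta}\subseteq\widehat M_j$.}

Take $\varpi\in\widehat W_\infty$. By \cite[Lem.\ 6.4 and Cor.\ 6.7]{Scho12}, there are power-bounded elements $g_i\in\widehat A_\infty[1/p]$ with compatible $p$-power roots that have two properties. The inequalities $|g_i|\le|\varpi|^m$ define the same rational subset, and $T^+$ is almost equal to the closure of $\widehat A_\infty[u_1^{1/p^\infty},\ldots,u_r^{1/p^\infty}]$, where $u_i=g_i/\varpi^m$.

Choose $k$ with $rm/p^k<\delta$. For $0\le t<1/p^k$, the element $\varpi^{m/p^k}u_i^t$ is power-bounded in $\widehat A_\infty[1/p]$. Hence $T^{>\delta}$ lies in the closure of $\widehat A_\infty[u_1^{1/p^k},\ldots,u_r^{1/p^k}]$. Write $u_i^{1/p^k}\in u'_i+\widehat A_\infty$ with $u'_i\in A_\infty[1/p]$. Then $u_i'\in T^+$, so $u'_i$ is integral over $A'\otimes_AA_\infty$. It follows that $u_i'\in A'_j$ for $j\gg0$, which proves the claim.

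\smallskip\noindent\textit{Step 2. For fixed $j$, put $M^a=\fw^a\otimes_{W_\infty}M_j/p$. Then $(H^i(G,M^a))_a$ is almost finite.}

By Hochschild--Serre, it suffices to treat the systems $H^k(\Gamma,\fw^a\otimes H^i(\Delta,M_j/p))$. Fix $\delta>0$. There is a $G$-stable decomposition
\[
M_j=\bigoplus_{\beta}\,(A'_j\otimes_{W_j}W_\infty)\,z^\beta,\qquad \beta\in\bigl(\ZZ[1/p]\cap[0,p^{-j})\bigr)^s.
\]
Let $l\ge j$, and suppose that $\beta_t\notin p^{-l}\ZZ$ for some $t$. The $p^j$-th power of the $t$-th generator of $\Delta$ acts on the summand indexed by $\beta$ as a root of unity $\xi$ of order greater than $p^{l-j}$. Since $\Delta$ is abelian, $\xi-1$ kills the $\Delta$-cohomology of this summand modulo $p$. Choose $l$ so large that $v(\xi-1)\le\delta$ for all such $\xi$. Then these summands contribute zero to the transition maps from $a+\delta$ to $a$.

The other summands add up to $N\otimes_{W_l}W_\infty$, where $N=A'_j\otimes_{A_j}A_l$ is finite over $A'$. Modulo $p$, their $\Delta$-cohomology is $E\otimes_{W_l}W_\infty$, where $E=H^i(\Delta,N/p)$ is a finitely generated $A'$-module. The action of $\Gamma$ on $E$ is discrete and $A'$-linear, so $\Gamma_{l'}$ acts trivially for some $l'\ge\max\{l,2\}$. By Lemma \ref{lem:tate}, applied to $E\otimes_{W_l}W_{l'}$, the systems $H^k(\Gamma_{l'},E\otimes_{W_l}\fw^a)$ are almost finite. Cohomology of the finite group $\Gamma/\Gamma_{l'}$ preserves finite generation, and hence almost finiteness. So the same holds with $\Gamma$ in place of $\Gamma_{l'}$. As $\delta$ was arbitrary, Step 2 follows.

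\smallskip
Finally, let $\delta>0$ and choose $j$ as in Step 1. Then $\fw^a\widehat M_j\subseteq T^{>a}\subseteq\fw^{a-\delta}\widehat M_j$ for all $a$. The transition map from $a+2\delta$ to $a$ therefore factors $G$-equivariantly as
\[
T^{(a+2\delta,\,a+2\delta+1]}\longrightarrow M^{a+\delta}\longrightarrow M^a\longrightarrow T^{(a,a+1]},
\]
and we conclude by Step 2.
\end{proof}

\subsection{Rings with regular generic fiber}\label{ss:retract}
We need a Jacobian criterion for framed rings.

\begin{lemma}\label{lem:jacobian}
Let $A$ be a framed ring, and let $\fm$ be a maximal ideal of $A[1/p]$ with residue field $\kappa$. Then $(\partial_1,\ldots,\partial_s)\colon\fm/\fm^2\to\kappa^s$ is injective.
\end{lemma}
\begin{proof}
The Noetherian domain $D=A/(\fm\cap A)$ is $p$-adically complete, and $D[1/p]$ is a field. So $D/p$ is Artinian, and $D$ is a complete local ring of dimension one. Let $\fn\subseteq A$ be the corresponding maximal ideal. The $\fn$-adic completion of $A$ has the form $S=\Lambda[[x_1,\ldots,x_n]]$ with $\Lambda$ a Cohen ring. The ideal $\fm'=\fm S[1/p]$ is maximal, and $\fm'/\fm'^2=\fm/\fm^2$.

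The ring $S/(\fm'^2\cap S)$ is finite over $\Lambda$ and is a quotient of $\Lambda[x]$. Let $\fm_0$ be the contraction of $\fm'$ to $\Lambda[1/p][x]$. Then $\fm_0/\fm_0^2$ surjects onto $\fm'/\fm'^2$. The derivations $\partial/\partial x_i$ map $\fm_0/\fm_0^2$ isomorphically onto $\kappa^n$, because $\kappa$ is finite separable over $\Lambda[1/p]$. Hence they are jointly injective on $\fm'/\fm'^2$. Their restrictions to $A$ are $S$-linear combinations of the $\partial_j$.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $P=A/\fa$ be a $p$-torsion-free quotient of a framed ring such that $P[1/p]$ is regular. Then $(H^i(\cK^{(a,a+1]}(P)))_a$ is almost finite over $P$ for every $i$.
\end{proposition}
\begin{proof}
Consider $d=(\partial_j)\colon\fa/\fa^2\to P^s$. Let $\fm\supseteq\fa$ be a maximal ideal of $A[1/p]$. Since $A_\fm$ and $P_\fm$ are regular, $\fa\otimes\kappa(\fm)\to\fm/\fm^2$ is injective. By Lemma \ref{lem:jacobian}, $d[1/p]$ is injective on every closed fiber, and so it is split injective. Thus there are an integer $k\ge0$ and elements $a_1,\ldots,a_s\in\fa$ with
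\begin{equation}\label{eq:split}
\sum_j(\partial_jf)\,a_j-p^kf\in\fa^2\qquad\text{for all }f\in\fa.
\end{equation}
Let $f_1,\ldots,f_r$ generate $\fa$, fix $m>2k$, and put $A'=A[f_1/p^m,\ldots,f_r/p^m]$. There is a surjection of $A$-algebras $\rho\colon\widehat{A'}\to P$ that kills the $f_i/p^m$. We construct a section of $\rho$ by Newton's method.

Suppose that $\psi\colon A\to\widehat{A'}$ is a ring homomorphism such that $\rho\psi$ is the quotient map and $\psi(\fa)\subseteq p^n\widehat{A'}$ for some $n\ge m$. The structure map is an example, with $n=m$. Put $\epsilon_j=-\psi(a_j)/p^k\in p^{n-k}\widehat{A'}$. By formal \'etaleness, there is a unique homomorphism $\psi'\equiv\psi\pmod{p^{n-k}}$ with $\psi'(z_j)=\psi(z_j)+\epsilon_j$. By uniqueness, it satisfies
\[
\psi'(f)\equiv\psi(f)+\sum_j\epsilon_j\,\psi(\partial_jf)\pmod{p^{2n-2k}}.
\]
Now \eqref{eq:split} gives $\psi'(\fa)\subseteq p^{2n-2k}\widehat{A'}$, and $2n-2k>n$. Also $\rho(\epsilon_j)=0$, so $\rho\psi'=\rho\psi$. Iterating and passing to the limit, we obtain a ring homomorphism $P\to\widehat{A'}$ that splits $\rho$.

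It follows that the $A'$-linear maps $H^i(\cK^{(a,a+1]}(A'))\to H^i(\cK^{(a,a+1]}(P))$ are surjective. We conclude by Proposition \ref{prop:tube}.
\end{proof}

\subsection{Proof of Theorem C}
Fix $Q\to R$ as in Lemma \ref{lem:presentation}. Let $X$ be a separated scheme of finite type over $Q$. By Lemma \ref{lem:descent}$(ii)$, the modules $H^i(\cK^{(a,a+1]}(U))$, for affine opens $U\subseteq X$, form a quasi-coherent sheaf $\cH^i_a(X)$ supported on $V(p)$.

\begin{proposition}\label{prop:sheaves}
The system $(\cH^i_a(X))_a$ is almost finite for every $i$.
\end{proposition}
\begin{proof}
We start with two observations. First, the statement holds if $X$ is flat over $\ZZ_p$ and $X[1/p]$ is regular. Indeed, take an affine open $\Spec(P)$ as in Lemma \ref{lem:presentation}. The map $P\to\widehat P$ is regular by quasi-excellence, so Proposition \ref{prop:regular} applies to $\widehat P$.

Second, suppose the statement holds for a scheme $Y$ that is proper over $\Spec(P)$. Then $(H^i(\cK^{(a,a+1]}(Y)))_a$ is almost finite over $P$. This follows from the spectral sequence with terms $H^j(Y,\cH^i_a(Y))$, whose transition maps factor through the cohomology of coherent sheaves.

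We now induct on $\dim X[1/p]$, the empty case being trivial. We may assume $X=\Spec(P)$, and by Lemma \ref{lem:descent}$(iii)$ that $P$ is reduced and $p$-torsion-free. Every integral quasi-excellent $\QQ$-scheme can be resolved by a blowup \cite[Thm.\ 1.1]{Tem08}. Resolve the components of $X[1/p]$, and take the closure in a projective space over $P$. This gives a projective birational morphism $Y\to X$ with $Y$ flat over $\ZZ_p$ and $Y[1/p]$ regular. It is an isomorphism outside a closed subscheme $X_0$ such that the generic fibers of $X_0$ and of its preimage $Y_0$ have smaller dimension. The statement holds for $Y$ by the first observation, and for $X_0$ and $Y_0$ by induction. Now apply the second observation and Lemma \ref{lem:descent}$(iv)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemmas \ref{lem:presentation} and \ref{lem:descent}$(vi)$, the complexes $\cK^{(a,a+1]}(R)$ have cohomology in a fixed finite range of degrees. They are the reductions modulo $p$ of the derived $p$-complete complexes $\cK^{>a}(R)$, so the latter are uniformly bounded as well. By Lemma \ref{lem:af}$(ii)$, it suffices to show that $H^a=H^i(\cK^{>a}(R))$ is an almost finite system.

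Fix $a$, and let $I_b$ be the image of $H^b\to H^a$ for $b\ge a$. Note that $I_{b+1}=pI_b$. Let $b>a$, and choose $0<\delta\le\min\{b-a,1/2\}$. The cokernel of $H^{b+1-\delta}\to H^{b-\delta}$ embeds in $H^i(\cK^{(b-\delta,\,b+1-\delta]}(R))$. By Proposition \ref{prop:sheaves}, the image of $H^b$ in this module is finitely generated. Hence $I_b/I_{b+1-\delta}$ is finitely generated. In the same way, so is $I_{b+1-\delta}/I_{b+2-2\delta}$. Since $b+2-2\delta\ge b+1$, the module $I_b/pI_b$ is finitely generated. Finally, $I_b$ is derived $p$-complete, so it is finitely generated by Nakayama's lemma.
\end{proof}

\begin{corollary}\label{cor:windows}
Suppose that $a<a'$ and $b<b'$, and that $b-a$ and $b'-a'$ lie in $(0,1]$. Then $\cK^{(a',b']}(R)\to\cK^{(a,b]}(R)$ is compact in $D^b(Q/p)$.
\end{corollary}
\begin{proof}
The map factors through $\cK^{(a+\delta,\,b+\delta]}(R)$ for small $\delta>0$. The system $t\mapsto\cK^{(a+t,\,b+t]}(R)$ has almost finite cohomology by Theorem C and Lemma \ref{lem:af}$(i)$. Now apply Lemma \ref{lem:af}$(ii)$.
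\end{proof}

\section{A Hartshorne--Speiser--Lyubeznik theorem}
We now prove Theorem A. After a lemma on descending chains in \S\ref{ss:chains}, we build the tower described in the introduction in \S\ref{ss:tower}, and combine the two in \S\ref{ss:proofA}.

\subsection{Self-similar chains}\label{ss:chains}
The following argument is modeled on \cite[Lem.\ 13.1]{Gab04}; see also \cite{BB11}. Our chains do not come from a Frobenius or Cartier operator, so we assume only a relation between subquotients.

\begin{lemma}\label{lem:chain}
Let $\Lambda$ be a Noetherian $\FF_p$-algebra, and let $M_0\supseteq M_1\supseteq\cdots$ be finitely generated $\Lambda$-modules. Suppose that $M_{e+1}/M_{e'+1}$ is isomorphic to a subquotient of $F_*(M_e/M_{e'})$ for all $e<e'$. Then the chain stabilizes.
\end{lemma}
\begin{proof}
The supports of the modules $M_e/M_{e+1}$ form a descending chain of closed sets. After discarding finitely many terms, we may assume that they are all equal. If the common support is nonempty, localize at one of its generic points $\fq$. Every $M_e/M_{e+1}$ is then nonzero and of finite length.

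Choose $n$ with $\fq^nM_0\subseteq M_1$, and a power $q\ge p$ of $p$ with $q-q/p\ge n$. We claim that $x^qM_0\subseteq M_e$ for all $x\in\fq$ and all $e$. This is clear for $e=1$. If it holds for $e$, then $x^{q/p}$ kills $F_*(M_0/M_e)$, and hence kills $M_1/M_{e+1}$. Therefore $x^qM_0\subseteq x^{q/p}M_1\subseteq M_{e+1}$, proving the claim. The length of $M_0/M_e$ is thus at most that of $M_0/\fq^{[q]}M_0$ for every $e$, a contradiction.
\end{proof}

\subsection{The Frobenius tower}\label{ss:tower}
Let $R$ be as in Theorem A. Fix $Q\to R$ as in Lemma \ref{lem:presentation}, and write $\overline Q=Q/p$ and $\overline R=R/p$. We represent $R_\perfd$, $\cK^{>a}$, and $\cK^{(a,b]}$ by the complexes $B^\bullet$, $B^{\bullet,>a}$, and $B^{\bullet,(a,b]}$. The diagrams below then commute strictly, and mapping cones and fibers are functorial. Put
\[
c=1/p^2,\qquad c_e=c/p^e,\qquad R_e=F^e_*\overline R,\qquad\cB_e=B^\bullet/B^{\bullet,>c_e}.
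\]
Lemma \ref{lem:relfrob} gives $\cB_e\simeq F^e_*\cB_0$. The structure map $\overline R\to\cB_0$ therefore yields maps $R_e\to\cB_e$, which extract $p^e$-th roots. They are compatible with the Frobenius maps $R_e\to R_{e+1}$ and the projections $\cB_e\to\cB_{e+1}$. For $0<b\le2c$, define
\[
Z_e=\Cone(R_e\to\cB_e),\qquad U_e(b)=\Cone\bigl(R_e\to\cB_e\to\cK^{(-b,\,c_e]}\bigr).
\]
These are bounded complexes of $\overline R$-modules, since $3c\le1$. There are natural maps $Z_e\to U_e(b)$, and natural maps increasing $e$ and $b$. By Lemma \ref{lem:relfrob}, there are isomorphisms
\begin{equation}\label{eq:selfsim}
Z_{e+1}\simeq F_*Z_e,\qquad U_{e+1}(b/p)\simeq F_*U_e(b),
\end{equation}
compatible with all of these maps. We record three further facts.

First, $\colim_eZ_e$ is the cone of $\overline R_\perf\to B^\bullet/B^{\bullet,>0}$. By Lemma \ref{lem:descent}$(i)$,
\begin{equation}\label{eq:acyclic}
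\colim_eZ_e\simeq0.
\end{equation}

Second, for $e<e'$, the surjections $\cB_e\to\cB_{e'}$ and $\cK^{(-b,c_e]}\to\cK^{(-b,c_{e'}]}$ have the same kernel. So, with $\Phi_{e,e'}=\Fib(Z_e\to Z_{e'})$, there is an exact triangle
\begin{equation}\label{eq:triangle}
\Phi_{e,e'}\longrightarrow U_e(b)\longrightarrow U_{e'}(b).
\end{equation}

Third, the maps
\begin{equation}\label{eq:compact}
Z_0\longrightarrow U_1(c)\qquad\text{and}\qquad U_e(c)\longrightarrow U_{e+1}(2c)
\end{equation}
are compact in $D^b(\overline Q)$. Indeed, the $R_e$ are finitely generated because $\overline R$ is $F$-finite. In the Verdier quotient, the two maps therefore become $\cB_0\to\cK^{(-c_1,c_0]}\to\cK^{(-c,c_1]}$ and $\cK^{(-c,c_e]}\to\cK^{(-2c,c_{e+1}]}$. These vanish there by Corollary \ref{cor:windows}.

\medskip
The next proposition is the main step toward Theorem A.

\begin{proposition}\label{prop:key}
There is an integer $e$ such that $H^i_\fp(Z_0)\to H^i_\fp(U_e(2c))$ is zero for every $i$ and every prime $\fp\in\Spec(\overline R)$.
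\end{proposition}
\begin{proof}
For a complex $L$ of $\overline Q$-modules, put $\DD(L)=\bigoplus_j\Ext^j_{\overline Q}(L,\overline Q)$. This is finitely generated if $L\in\Dcoh(\overline Q)$, so a compact morphism induces a map with finitely generated image. Since $\overline Q$ has a $p$-basis, $\operatorname{Hom}_{\overline Q}(F_*\overline Q,\overline Q)$ is free of rank one over $F_*\overline Q$. By adjunction, $\DD(F_*L)\simeq F_*\DD(L)$ naturally in $L$.

Write $U_e=U_e(c)$. For $e\ge1$, the triangle \eqref{eq:triangle} shows that
\[
N_e\coloneqq\im\bigl(\DD(U_e)\to\DD(U_0)\bigr)=\ker\bigl(\DD(U_0)\to\DD(\Phi_{0,e})\bigr).
\]
The $N_e$ form a descending chain. All of them contain $N_\infty=\ker(\DD(U_0)\to\DD(Z_0))$, because $\Phi_{0,e}\to U_0$ factors through $Z_0$. The module $N_1/N_\infty$ is the image of $\DD(U_1)\to\DD(Z_0)$, and so is finitely generated by \eqref{eq:compact}.

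For $1\le e<e'$, let $\theta_{e,e'}$ be the composition $\Phi_{0,e'}\to Z_0\to U_e$. The two descriptions of the chain give
\[
N_e/N_{e'}\simeq\im\DD(\theta_{e,e'}).
\]
The map $\theta_{e+1,e'+1}$ factors as
\[
\Phi_{0,e'+1}\longrightarrow\Phi_{1,e'+1}\longrightarrow U_{e+1}(c/p)\longrightarrow U_{e+1}(c),
\]
and the middle map is $F_*\theta_{e,e'}$ by \eqref{eq:selfsim}. Hence $N_{e+1}/N_{e'+1}$ is a subquotient of $F_*(N_e/N_{e'})$. Lemma \ref{lem:chain} now applies to the chain $(N_e/N_\infty)_{e\ge1}$. It gives an integer $f\ge1$ such that $\DD(\theta_{f,e'})=0$ for all $e'>f$.

We claim that $e=f+1$ works. By \eqref{eq:compact}, the map $U_f\to U_{f+1}(2c)$ factors through some $C_2\in\Dcoh(\overline Q)$. Let $\eta\in H^i_\fp(Z_0)$. By \eqref{eq:acyclic}, $\eta$ comes from $H^i_\fp(\Phi_{0,e'})$ for some $e'>f$. Every complex is a filtered colimit of perfect complexes, and local cohomology commutes with filtered colimits. So $\eta$ comes from $H^i_\fp(C_1)$ for some perfect complex $C_1$ mapping to $\Phi_{0,e'}$. The composition
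\[
C_1\longrightarrow\Phi_{0,e'}\xrightarrow{\ \theta_{f,e'}\ }U_f\longrightarrow C_2
\]
is a morphism in $\Dcoh(\overline Q)$ that induces zero on $\DD$. By local duality over the regular ring $\overline Q$, it induces zero on $H^i_\fp$. Thus $\eta$ vanishes in $H^i_\fp(U_{f+1}(2c))$.
\end{proof}

\subsection{Proof of Theorem A}\label{ss:proofA}
Define complexes of $R$-modules
\[
L_k=\Fib\bigl(B^\bullet\to\cB_k\to Z_k\bigr).
\]
These form a tower mapping to $B^\bullet$, and $\colim_kL_k\simeq R_\perfd$ by \eqref{eq:acyclic}. There are compatible exact triangles
\begin{equation}\label{eq:Ltriangle}
\cK^{>c_k}\longrightarrow L_k\longrightarrow R_k.
\end{equation}
The complex $\Fib(\cK^{>-2c}\to U_k(2c))$ sits in the same triangle, so the natural map from $L_k$ to it is a quasi-isomorphism. By \eqref{eq:Ltriangle} and Theorem C, each $L_k$ is bounded and each $L_k\to L_{k+1}$ is compact in $D^b(R)$.

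\begin{proof}[Proof of Theorem A]
Since $M\in\Dcoh(R)$ and the $L_k$ are uniformly bounded below, the map $M\to R_\perfd$ factors through some $L_k$. Let $e$ be as in Proposition \ref{prop:key}, and consider the morphism of exact triangles
\[
\begin{tikzcd}
L_k\rar\dar & R_\perfd\rar\dar & Z_k\dar\\
L_{k+e}\rar & \cK^{>-2c}\rar & U_{k+e}(2c)\mathrlap{.}
\end{tikzcd}
\]
By \eqref{eq:selfsim}, the right vertical map factors through $F^k_*$ of the map $Z_0\to U_e(2c)$. It is therefore zero on all local cohomology modules. A class in the kernel of $H^i_\fp(L_k)\to H^i_\fp(R_\perfd)$ is the boundary of a class in $H^{i-1}_\fp(Z_k)$. Hence it vanishes in $H^i_\fp(L_{k+e})$.

Now factor $L_{k+e}\to L_{k+e+1}$ through some $C\in\Dcoh(R)$. We obtain
\[
M\longrightarrow L_k\longrightarrow L_{k+e}\longrightarrow C\longrightarrow L_{k+e+1}\longrightarrow R_\perfd.
\]
A class in $H^i_\fp(M)$ that vanishes in $H^i_\fp(R_\perfd)$ vanishes in $H^i_\fp(L_{k+e})$, and so in $H^i_\fp(C)$. The converse is clear.
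\end{proof}

\section{Openness of the lim-perfectoid injective locus}
We first restate Theorem A in dual form. For Gorenstein rings, this produces a mixed characteristic version of the non-$F$-pure ideal of \cite{FST11}, compatible with localization at primes containing $p$.

\begin{corollary}\label{cor:sigma}
Let $R$ be as in Theorem A, and let $Q\to R$ be as in Lemma \ref{lem:presentation}. There are submodules $\sigma^j\subseteq\Ext^j_Q(R,Q)$ with the following property. If $\fp\subseteq R$ is a prime containing $p$ whose preimage in $Q$ has height $h$, then the kernel of
\[
H^{h-j}_\fp(R_\fp)\longrightarrow H^{h-j}_\fp\bigl((R_\fp)_\perfd\bigr)
\]
is the Matlis dual of $(\Ext^j_Q(R,Q)/\sigma^j)_\fp$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:descent}$(ii)$, the map $(R_\perfd)_\fp\to(R_\fp)_\perfd$ is an isomorphism modulo $p$. Since $p\in\fp$, it is an isomorphism on local cohomology. Choose $R\to C\to R_\perfd$ as in Theorem A, and let $\sigma^j$ be the image of $\Ext^j_Q(C,Q)\to\Ext^j_Q(R,Q)$. The statement follows from local duality over the regular ring $Q$.
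\end{proof}

\begin{proof}[Proof of Theorem B]
Replacing $R$ by $\widehat R$ does not change $\Spec(R/pR)$. It also does not change the maps $H^i_\fp(R_\fp)\to H^i_\fp((R_\fp)_\perfd)$ for $\fp\ni p$. For the first assertion, we may therefore assume that $R$ is $p$-adically complete. By Corollary \ref{cor:sigma}, the ring $R_\fp$ is lim-perfectoid injective exactly when $\fp$ lies outside the support of
\[
\bigoplus_j\Ext^j_Q(R,Q)/\sigma^j.
\]
This module is finitely generated because $Q$ is regular of finite dimension, so its support is closed. The other two assertions follow from Theorem \ref{thm:lci}.
\end{proof}

\begin{example}\label{ex:notopen}
Some hypothesis on $R/pR$ is needed in Theorem B. For $\FF_p$-algebras, lim-perfectoid injectivity is $F$-injectivity, and \cite[\S5.2]{DM24} gives a locally excellent Noetherian $\FF_p$-algebra whose $F$-injective locus is not open.

The locus in Theorem B is also not the $F$-injective locus of $R/pR$. The ring $\ZZ_p[\sqrt p]$ has the faithfully flat perfectoid algebra $\cO_{\mathbf{C}_p}$, so it is perfectoid pure, but its reduction modulo $p$ is not reduced.
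\end{example}

\begin{remark}
We do not prove that the perfectoid injective or perfectoid pure locus is open beyond the complete intersection case. Theorem C concerns the Galois cohomology of a perfectoid cover, and gives no finiteness for the cover itself. We also do not treat lim-perfectoid purity for rings that are not Gorenstein, where purity is no longer a condition on the modules $H^i_\fp(R)$.
\end{remark}

\end{document}
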